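\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matP}{\mathbb{P}}
\newcommand{\matRP}{\mathbb{RP}}

\title{$k$-normal spheres in almost minimal triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a $\matP^2$-irreducible $3$-manifold, closed or with incompressible boundary, and let $t(M)$ be the size of its minimal triangulations, which are ideal when $M$ is bounded. With four exceptions, we show that:
\begin{itemize}
\item no triangulation of $M$ with at most $t(M)+1$ tetrahedra contains a non-trivial $k$-normal sphere;
\item the smallest triangulation that contains one has exactly $t(M^\bullet)+2$ tetrahedra, where $M^\bullet$ is $M$ minus a ball. This number is $t(M)+2$ for closed manifolds and $t(M)+4$ for bounded hyperbolic ones.
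\end{itemize}
We also exclude $k$-normal spheres from the minimal triangulations of many manifolds with compressible boundary, including all handlebodies of positive genus.
\end{abstract}

\maketitle

\section*{Introduction}
How far from minimal must a triangulation of a $3$-manifold be before it can contain a non-trivial $k$-normal sphere? Theorem~\ref{main:thm} gives a lower bound for manifolds with incompressible boundary, and Theorem~\ref{exact:thm} gives the exact answer. Theorem~\ref{compressible:thm} concerns manifolds whose boundary may be compressible.

\subsection*{Spheres in minimal triangulations}
Matveev's $k$-normal surfaces~\cite{Mat_book} include the normal surfaces and the octagonal almost normal ones. Throughout, triangulations of bounded manifolds are ideal, and $t(M)$ is the least number of tetrahedra in a triangulation of $M$.

Fominykh and Martelli~\cite[Theorem 1]{FoMa} proved that there is no non-trivial $k$-normal sphere in a minimal triangulation of a closed irreducible or bounded hyperbolic manifold other than $S^3$, $\matRP^3$, $L_{3,1}$. The case $k=1$ goes back to Matveev~\cite{Mat90}. It is also the $0$-efficiency theorem of Jaco and Rubinstein~\cite{JaRu}; see Burton~\cite{Bu} for closed non-orientable manifolds.

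For bounded manifolds and $k=1$, the most general theorem we know is \cite[Corollary 7.3]{JaRu}, restated in~\cite[Theorem 4]{JRST}. It applies to irreducible manifolds with no essential discs and no essential annuli. A remark in~\cite{BJR} says that the method applies to all irreducible manifolds, but we know of no proof. The difficulty is that, in the presence of annuli, the smaller spine obtained from a sphere need not be dual to a triangulation.

We remove the hypothesis on annuli, for all $k$, and we also relax minimality.

\begin{thm}\label{main:thm}
Let $M$ be a $\matP^2$-irreducible $3$-manifold, closed or with incompressible boundary, other than $S^3$, $\matRP^3$, $L_{3,1}$, and the ball. A triangulation of $M$ with at most $t(M)+1$ tetrahedra contains no non-trivial $k$-normal sphere, for any $k$.
\end{thm}

For instance, this applies to the exterior of every non-trivial knot in $S^3$.

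\subsection*{The smallest triangulation containing a sphere}
Let $s(M)$ be the least number of tetrahedra in a triangulation of $M$ that contains a non-trivial $k$-normal sphere for some $k$. Let $M^\bullet$ be $M$ minus an open ball.

\begin{thm}\label{exact:thm}
If $M$ is as in Theorem~\ref{main:thm}, then
$$s(M)=t(M^\bullet)+2,$$
and this value is attained with $k=1$. Moreover $t(M)+2\leqslant s(M)\leqslant t(M)+4$. The first inequality is an equality if $M$ is closed, and the second is an equality if $M$ is bounded hyperbolic.
\end{thm}

So Theorem~\ref{main:thm} is sharp for every closed manifold that it covers. For bounded hyperbolic manifolds it holds with $t(M)+3$ in place of $t(M)+1$, and this is sharp for each of them.

\subsection*{Compressible boundary}
Consider the following condition on a bounded manifold $M$.
\begin{itemize}
\item[(C)] $M$ is orientable and irreducible, and cutting it along any system of disjoint properly embedded discs gives only pieces with connected boundary.
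\end{itemize}
An orientable irreducible bounded manifold with $H_2(M;\matZ)=0$ satisfies (C), because its pieces also have $H_2=0$. Examples are the handlebodies and the exteriors of connected graphs in $S^3$.

\begin{thm}\label{compressible:thm}
If $M$ satisfies \emph{(C)} and is not a ball, then its minimal triangulations contain no $k$-normal sphere, for any $k$.
\end{thm}

One would like the same conclusion for every bounded $\matP^2$-irreducible manifold other than the ball. We have neither a proof nor a counterexample when the boundary is compressible and (C) fails.

Section~\ref{spines:section} fixes the terminology and Section~\ref{ball:section} compares $t(M)$ with $t(M^\bullet)$. Theorems~\ref{main:thm} and~\ref{exact:thm} are proved in Section~\ref{cut:section}, and Theorem~\ref{compressible:thm} in Section~\ref{compressible:section}.

\section{Triangulations and spines}\label{spines:section}
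Manifolds are compact, connected and piecewise linear, and need not be orientable. A manifold is \emph{$\matP^2$-irreducible} if it is irreducible and contains no two-sided projective plane. Unless it is $\matRP^3$, it then contains no projective plane at all.

A \emph{triangulation} of a closed manifold $M$ is a face-pairing of tetrahedra with quotient $M$. If $M$ is bounded, we require instead that removing open stars of the vertices from the quotient gives $M$. In both cases we picture the tetrahedra as truncated. We speak of their \emph{corners} and \emph{$2$-simplices}, keeping the words ``triangle'' and ``face'' for other uses.

A closed embedded surface is \emph{$k$-normal} if it meets each $2$-simplex in arcs joining different sides, and meets each tetrahedron in discs, each of which crosses each edge at most $k$ times. A disc that is neither a triangle nor a square is \emph{long}. The surface is \emph{normal} if it has no long disc, and \emph{trivial} if it has only triangles.

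A compact polyhedron $Z$ is \emph{almost simple} if all its links embed in the complete graph $K_4$. Its \emph{vertices} are the points with link $K_4$. Its \emph{faces} are the components of the set of points whose link is a circle. We write $v(Z)$ and $F(Z)$ for their numbers.

A polyhedron $Y$ is \emph{simple} if every link is a circle, a theta graph, or $K_4$. Its singular set then consists of vertices, edges and circles, and
\begin{equation}\label{chi:eq}
\chi(Y)=\sum_{R\ \mathrm{face}}\chi(R)-v(Y).
\end{equation}
A simple subpolyhedron of $Z$ either contains a given face of $Z$ or is disjoint from it. It is disjoint from every face that has free boundary.

A connected simple polyhedron is \emph{special} if it has a vertex and all its faces are discs. A \emph{spine} of a bounded manifold is a polyhedron onto which the manifold collapses, and a spine of a closed $M$ is a spine of $M^\bullet$. Special spines of a bounded manifold are dual to its triangulations. By~\eqref{chi:eq}, minimizing their vertices is the same as minimizing their faces.

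The \emph{complexity} $c(M)$ is the least number of vertices of an almost simple spine. We use the following theorem of Matveev~\cite{Mat90}, extended to non-orientable manifolds in~\cite{MaPe}; see also~\cite{Mar}.

\begin{thm}\label{matveev:thm}
If $M$ is bounded hyperbolic, or closed $\matP^2$-irreducible and different from $S^3$, $\matRP^3$, $L_{3,1}$, then $c(M)=t(M)$.
\end{thm}

The next lemma is standard.

\begin{lemma}\label{puncture:lemma}
Let $Z\subset M$ be almost simple, with complement consisting of an open collar of $\partial M$ and some open balls. Then $c(M)\leqslant v(Z)$. If a face $R$ has free boundary, or separates a ball from another component of the complement, and $R$ is incident to $j$ distinct vertices, then $c(M)\leqslant v(Z)-j$.
\end{lemma}
\begin{proof}
Puncturing a face between a ball and another component eliminates one ball, and repeating this gives a spine. Collapsing $R$ from its free boundary, or from a puncture, destroys the $j$ vertices. Neither operation creates vertices.
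\end{proof}

\section{Adding and removing a ball}\label{ball:section}
\subsection{Open spines}
A \emph{free arc} in an almost simple polyhedron is an arc whose interior points have an interval as link, and whose endpoints have as link a circle with a hair attached.

\begin{defn}
An \emph{open spine} is a spine that has at least one free arc, is simple away from its free arcs, and whose faces are all discs. Its \emph{weight} is the number of faces plus the number of free arcs.
\end{defn}

The following construction is Matveev's arch with membrane~\cite{Mat_book}.

\begin{lemma}\label{tube:lemma}
If a manifold has an open spine with $v$ vertices, $a$ free arcs and weight $w$, then it has a special spine with $v+a$ vertices and $w$ faces.
\end{lemma}
\begin{proof}
Each end of a free arc rests on a sheet of the spine. Thicken the arc to a solid cylinder whose bases lie in these sheets. Collapse the cylinder from both bases, leaving its lateral tube and a middle disc, the \emph{membrane}. The membrane is a new face. There is one new vertex, where the membrane meets the line along which the formerly free face is attached to the tube. Each half of the tube, cut along that line, is a rectangle attached to an old face along one side. So all faces are still discs.
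\end{proof}

\subsection{Windows}\label{windows:subsection}
Let $M$ be bounded and let $T$ be a triangulation of $M$ minus $b\geqslant1$ open balls. We use the same name for a ball and for its vertex of $T$, and likewise for an edge of $T$ and for its dual face in the special spine $Y$. Suppose that no edge joins two different balls.

Let $u$ be a ball, and let $xyz$ be a $2$-simplex with $x$ at $u$ and $y$ not at $u$. Remove from the face $xy$ a small half-disc along the edge of $Y$ dual to $xyz$. This \emph{window} joins $u$ to the collar of $\partial M$ and creates a free arc. It also merges the faces $xz$ and $yz$ along an arc, which we record by an arrow $xz\to yz$.

We may instead remove a neighbourhood of the corner of the face $xy$ at the vertex dual to a tetrahedron $xyzz'$. This \emph{corner window} also opens $u$ and creates one free arc. It destroys that vertex and gives two arrows, $xz\to yz$ and $xz'\to yz'$.

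The source of an arrow has more ends at balls than its target. Hence, if we open some windows and the arrows have distinct sources, the arrows form a forest and all faces remain discs.

\begin{lemma}\label{corner:lemma}
Either there is a tetrahedron $xyzz'$, with $x$ at $u$ and $y$ not at $u$, such that $xz$ and $xz'$ are different edges of $T$, or some component $S$ of $\partial M$ is such that $\pi_1(S)$ has cyclic image in $\pi_1(M)$.
\end{lemma}
\begin{proof}
Call an edge \emph{radial} if exactly one of its ends is at $u$. Suppose there is no tetrahedron as stated. Going around a radial edge $f=xy$, we see that the sides $xz$ of all the $2$-simplices $xyz$ are one edge $g(f)$.

A radial edge gives exactly one vertex of the link of $u$. If $g(f)$ were radial, the vertices $f$ and $g(f)$ of the link would have no neighbours except each other. This is impossible, because a triangulated sphere is connected and has at least three vertices. So $g(f)$ is a loop at $u$, and each $2$-simplex containing a radial edge has two corners at $u$.

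Let $S$ be the link of the other end of some radial edge. If a vertex of $S$ lies on a radial edge $f$, then its neighbours also lie on radial edges, and every edge of $S$ at this vertex lies in a $2$-simplex whose opposite side is $g(f)$. Since $S$ is connected, all its edges have the same opposite side $g$. Pushing across the $2$-simplices homotopes the $1$-skeleton of $S$ into the loop $g$, inside $M$.
\end{proof}

\subsection{Comparison of $t(M)$ and $t(M^\bullet)$}
\begin{lemma}\label{two:lemma}
Suppose $c(M)\geqslant1$. Let $T$ be a triangulation of $M$ with at least two vertices if $M$ is closed, or a triangulation of $M^\bullet$ if $M$ is bounded. Then $T$ has at least $c(M)+2$ tetrahedra.
\end{lemma}
\begin{proof}
Let $u$ be a vertex corresponding to a ball. Some tetrahedron $\Delta$ has a corner at $u$ and a corner elsewhere. Three or four of its $2$-simplices contain an edge with exactly one end at $u$. If one of them is glued to another tetrahedron, the face dual to that edge is incident to two distinct vertices, and Lemma~\ref{puncture:lemma} gives the result. Otherwise they are glued to each other in pairs, so there are four of them and $\Delta$ is the only tetrahedron. Then Lemma~\ref{puncture:lemma} gives $c(M)=0$, a contradiction.
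\end{proof}

\begin{prop}\label{compare:prop}
If $M$ is as in Theorem~\ref{main:thm}, then $t(M)\leqslant t(M^\bullet)\leqslant t(M)+2$. The first inequality is an equality if $M$ is closed, and the second is an equality if $M$ is bounded hyperbolic.
\end{prop}
\begin{proof}
If $M$ is closed, Theorem~\ref{matveev:thm} and Lemma~\ref{two:lemma} show that a minimal triangulation has one vertex. So $t(M^\bullet)=t(M)$.

Let $M$ be bounded. We can open a triangulation along a $2$-simplex and insert a \emph{pillow}, made of two tetrahedra that share three $2$-simplices around a new vertex. This gives $t(M^\bullet)\leqslant t(M)+2$. In the hyperbolic case, equality follows from Theorem~\ref{matveev:thm} and Lemma~\ref{two:lemma}.

Each component of $\partial M$ is $\pi_1$-injective and has $\chi\leqslant 0$. So Lemma~\ref{corner:lemma} provides, in a minimal triangulation of $M^\bullet$, a corner window whose two arrows have distinct sources. Opening it gives an open spine of $M$ with $t(M^\bullet)-1$ vertices and one free arc. Lemma~\ref{tube:lemma} gives $t(M)\leqslant t(M^\bullet)$.
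\end{proof}

\section{Cutting along a sphere}\label{cut:section}
\subsection{The cut polyhedron}\label{cut:subsection}
We recall the construction of~\cite[Section 2.3]{FoMa}. Let $T$ have $n$ tetrahedra, and let $\Sigma$ be a $k$-normal sphere bounding a ball $B$. The sphere cuts each edge into \emph{segments}, each truncated $2$-simplex into \emph{rectangles} and one \emph{hexagon}, and each truncated tetrahedron into \emph{pieces}.

In each rectangle draw an arc joining the midpoints of its two segments. In each hexagon draw a tripod joining the midpoints of its three segments. In each piece take the cone over the graph drawn on its boundary.

A piece containing no hexagon is a \emph{product piece}, and its graph is a circle. If $\Sigma$ meets a tetrahedron in triangles only, there is one other piece, with graph $K_4$.

Otherwise we call the tetrahedron \emph{bad}. Its non-triangular discs are parallel, and there are two non-product pieces, with two hexagons each. The graph of such a piece is a trivalent spine of a pair of pants. The pants are bounded by a non-triangular disc and by triangles, or truncations, at two corners $x,y$. For squares the graph is a theta graph. For long discs no segment joins the boundaries at $x$ and $y$. So the graph is a \emph{dumbbell}, with loops around $x$ and $y$ and with the long disc on both sides of its \emph{bridge}.

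As in~\cite{FoMa}, we replace the cone over a dumbbell by two disjoint discs spanning the loops, joined by a band. One side of the band is the bridge, two sides are radii of the discs, and the fourth is a free arc.

The result is an almost simple spine $X=X_B\sqcup X'$ of the truncated manifold cut along $\Sigma$, where $X_B\subset B$. It has the following properties.
\begin{itemize}
\item If $q$ is the number of bad tetrahedra, then
\begin{equation}\label{count:eq}
n=v(X')+v(X_B)+q.
\end{equation}
\item $X$ is simple except for one free arc in each dumbbell piece. This arc lies on the face containing the bridge, which has $\Sigma$ on both sides.
\item The faces of $X$ correspond to the classes of segments, under the equivalence relation generated by lying in a common rectangle.
\item A face with $\Sigma$ on neither side is dual to a single edge of $T$, so it is a disc.
\end{itemize}

\subsection{Spines without vertices}
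The case $b=1$ of the next lemma is due to Ikeda~\cite{Ik}.

\begin{lemma}\label{ikeda:lemma}
A simple spine without vertices of $S^3$ minus $b$ balls has exactly $b-2$ singular circles. In particular $b\geqslant2$.
\end{lemma}
\begin{proof}
Such a spine $Y$ is simply connected and has $\chi(Y)=b$. By orientability, the monodromy of the three sheets around a singular circle has order $1$ or $3$. If it had order $3$, collapsing the complement of a neighbourhood of the circle to a point would map $\pi_1(Y)$ onto $\matZ_3$. So all monodromies are trivial. The faces are planar because $H_1(Y;\matZ_2)=0$, and the incidence graph of faces and circles is a tree. If there are $j$ circles, the tree has $3j$ edges, so there are $2j+1$ faces. By~\eqref{chi:eq}, $b=2(2j+1)-3j=j+2$.
\end{proof}

\subsection{Admissible polyhedra}
In this subsection $M$ is bounded and $\matP^2$-irreducible. The surgeries below adapt Matveev's simplification of spines~\cite{Mat90}. The difference is that we do not open the ball, so we never need to cut along an essential annulus.

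\begin{defn}
An almost simple polyhedron $Z$ in the interior of $M$ is \emph{admissible} if:
\begin{itemize}
\item its complement consists of an open collar $C$ of $\partial M$ and $b(Z)\geqslant1$ open balls;
\item the frontier of $C$ is a simple polyhedron;
\item every face with $C$ on both sides is a disc.
\end{itemize}
A face is \emph{mixed} if it has $C$ on exactly one side, and \emph{inner} if it has $C$ on neither side.
\end{defn}

Along a singular edge or circle, the number of sheets adjacent to $C$ is $0$, $2$ or $3$. So the second condition holds automatically when $Z$ is simple. It also holds for $X'$, whose bands lie in inner faces. Hence $X'$ is admissible, with one ball.

For a simple admissible $Y$, put $\mu(Y)=F(Y)-b(Y)$ and
$$\kappa(Y)=\Big(v(Y),\ \text{number of singular circles},\ \textstyle\sum_R(1-\chi(R))\Big).$$
We order these triples lexicographically. Passing to an admissible subpolyhedron with the same collar does not increase $b$.

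\begin{lemma}\label{sub:lemma}
\begin{enumerate}
\item Every admissible $Z$ contains a simple admissible $Y$, with the same collar, in which no face separates two different balls.
\item If $Y'\subsetneq Y$ are simple and admissible with the same collar, then $\kappa(Y')<\kappa(Y)$ and $\mu(Y')<\mu(Y)$.
\item If $Y$ is simple, admissible, and not a surface, then $\mu(Y)\geqslant1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Triangulate $Z$ with the frontier $Z_0$ of $C$ as a subcomplex. Let $Y$ be a minimal subcomplex containing $Z_0$ whose complement consists of $C$ and open balls. No $2$-simplex of $Y$ separates two different balls, since it could be removed. No $1$-simplex lies in exactly one $2$-simplex, since neither would belong to $Z_0$ and we could collapse.

Suppose a $1$-simplex lies in no $2$-simplex. It is surrounded by one of the balls. A small transverse disc can be completed inside that ball to a sphere meeting $Y$ in one point. This sphere misses $\overline C$, so it bounds a ball $B'$ disjoint from $\overline C$. Delete the open $1$-simplex and $Y\cap B'$. The new complementary component is the union of two balls along a disc, which contradicts minimality.

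So the links of $Y$ embed in $K_4$ and have no points of valence $0$ or $1$. Thus $Y$ is simple. Its faces with $C$ on both sides are those of $Z$.

(2) Since $Y$ is connected, $Y'$ contains exactly two of the three sheets along some singular edge or circle $\epsilon$ of $Y$. So $Y'$ has fewer vertices, or the same vertices and fewer circles.

Let $V$ be the $\matZ_2$-vector space on the faces of $Y$, and let $K=H_2(Y;\matZ_2)\subset V$. Then $\dim K=b(Y)+\dim H_2(M;\matZ_2)$. The corresponding spaces for $Y'$ satisfy $V'\subset V$ and $K'=K\cap V'$. The sum of the coefficients of the three sheets along $\epsilon$ is a non-zero linear form on $V$, and it vanishes on $K$ and on $V'$. Hence $\dim V'/K'<\dim V/K$, which is the second inequality.

(3) The sum of all faces is not a cycle, so $F(Y)>\dim K\geqslant b(Y)$.
\end{proof}

\begin{lemma}\label{inner:lemma}
Let $Y$ be simple and admissible. Suppose that some inner face separates two different balls or is not a disc. Then there is a simple admissible $Y'$ with
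$$\kappa(Y')<\kappa(Y),\qquad b(Y')\leqslant b(Y),\qquad \mu(Y')\leqslant\mu(Y),$$
and the last inequality is strict if $b(Y')<b(Y)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{sub:lemma} we may assume that no face separates different balls. Let $R$ be an inner face that is not a disc, with the ball $U$ on both sides. It is not a sphere, since $Y$ is connected. So it contains a simple closed curve $\gamma$ bounding no disc in $R$.

Regard $U$ as the interior of an abstract closed ball whose boundary maps to $Y$. If $\gamma$ had connected preimage in this boundary, a spanning disc would close up to a projective plane in $M$. So there are two preimages, and they bound disjoint discs $D_1,D_2$ in $U$. These cut $U$ into balls $U_1,U_0,U_2$, with $U_0$ in the middle.

The sphere $D_1\cup D_2$ meets $Y$ in $\gamma$ and bounds a ball $B'$ disjoint from $\overline C$. No other complementary ball lies in $B'$, since it would be adjacent to $C$. There are two cases.

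If $B'$ contains $U_1$ and $U_2$, put $Y'=(Y\setminus B')\cup D_1$. The ball $U$ is replaced by the union of $U_0$ and $B'$ along $D_2$. No vertex, circle or face is added, and a part of $R$ that is not a disc is replaced by a disc. So $Y'$ is as required.

If $B'$ contains $U_0$, then $Y\setminus\operatorname{int}B'$ is admissible, since $U_1\cup B'\cup U_2$ gives a ball. By Lemma~\ref{sub:lemma}(1) it contains a simple admissible $Y'\subsetneq Y$, and Lemma~\ref{sub:lemma}(2) applies.
\end{proof}

\begin{lemma}\label{mixed:lemma}
Let $Y$ be simple and admissible, with a mixed face that is neither a disc nor a sphere. Then $M$ can be cut along a properly embedded disc so that each resulting component contains a simple admissible polyhedron that is not a surface and has smaller $\kappa$. Together these polyhedra have $b(Y)+1$ balls and $F(Y)+1$ faces.
\end{lemma}
\begin{proof}
The face embeds in the boundary of an abstract ball, so it is planar. Choose a curve $\gamma$ dividing it into two parts, neither of which is a disc. A disc in the ball and a vertical annulus in the collar together form a properly embedded disc that meets $Y$ in $\gamma$. Cut along it, cap both copies of $\gamma$ with the copies of the disc in the ball, and push the result into the interior. One ball and one face are each split in two. The singular set is unchanged and $\sum(1-\chi(R))$ drops by one.
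\end{proof}

\begin{prop}\label{special:prop}
Let $M$ be bounded and as in Theorem~\ref{main:thm}. If $Y$ is simple and admissible with one ball, then $t(M^\bullet)\leqslant v(Y)$.
\end{prop}
\begin{proof}
We use induction on $\kappa(Y)$. No face is a sphere, because $M$ is not a ball. If an inner face is not a disc, apply Lemma~\ref{inner:lemma}. If a mixed face is not a disc, apply Lemma~\ref{mixed:lemma}. The disc in that lemma cuts off a ball, so one component is a copy of $M$, and its polyhedron has one ball.

If all faces are discs, then $Y$ has a vertex. Indeed, otherwise it is a circle with discs attached along covering maps, and $\pi_1(M)$ is finite. So $Y$ is a special spine of $M^\bullet$.
\end{proof}

\subsection{Proof of Theorems~\ref{main:thm} and~\ref{exact:thm}}
Put $m=t(M^\bullet)\geqslant1$. By Proposition~\ref{compare:prop}, both theorems follow from the equality $s(M)=m+2$.

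\subsubsection*{The lower bound}
Suppose that $T$ has $n\leqslant m+1$ tetrahedra and contains a non-trivial $k$-normal sphere $\Sigma=\partial B$. We claim that
\begin{itemize}
\item[$(*)$] $m\leqslant v(X')$, with strict inequality if a face of $X'$ with a free arc is incident to a vertex.
\end{itemize}
If $M$ is bounded, apply Lemma~\ref{sub:lemma}(1) to $X'$ and then Proposition~\ref{special:prop}. The simple subpolyhedron omits every face with a free arc, which gives the strict inequality. If $M$ is closed, then $m=c(M)$ and $(*)$ follows from Lemma~\ref{puncture:lemma}. In this case $T$ has one vertex, by Lemma~\ref{two:lemma}.

Since $q\geqslant1$, formula~\eqref{count:eq} and $(*)$ force
$$q=1,\qquad v(X_B)=0,\qquad v(X')=m,\qquad n\geqslant2.$$
Let $\Delta$ be the bad tetrahedron.

Suppose $\Delta$ contains long discs. Some $2$-simplex of $\Delta$ is glued to another tetrahedron. Its hexagon lies between a dumbbell piece and a piece containing a vertex of $X$, and this vertex must belong to $X'$. The tripod in the hexagon contains an end of the bridge. So a face of $X'$ with a free arc is incident to that vertex, contradicting $(*)$.

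Suppose $\Delta$ contains squares. Then $X_B$ is a simple spine without vertices, either of $B$ or, if $B$ contains the vertex of $T$, of $B$ minus a ball. By Lemma~\ref{ikeda:lemma} the second case holds and $X_B$ is a sphere. Every piece in $B$ is then a product between a disc of $\Sigma$ and a triangle of the vertex link. So $\Sigma$ is trivial, a contradiction.

\subsubsection*{The upper bound for closed manifolds}
Insert a pillow into a minimal triangulation, obtaining $m+2$ tetrahedra. An edge from the new vertex to the old one occurs at most once in each tetrahedron. So the boundary of its regular neighbourhood is a normal sphere containing squares.

\subsubsection*{The upper bound for bounded manifolds}
We use a pillow with a drilled tube, of the kind introduced by Weeks~\cite{We}. Take tetrahedra $0123$ and $0'1'2'3'$ and glue
$$0'1'2'\to0'1'3',\qquad 0'2'3'\to023,\qquad 1'2'3'\to231.$$
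Call the result $\Pi$. Its unglued $2$-simplices are $012$ and $013$.

Gluing $012\to013$ as well gives an orientable complex with two vertices, $\{0,0'\}$ and the rest. It has four edges: $01$, $0'1'$, $02$, and $g=21=23=31$. Its Euler characteristic is zero, so it is a closed manifold. The $2$-simplex $231$ gives $g^2=g$ in the fundamental group, and the other $2$-simplices then kill the remaining generators. So the manifold is $S^3$.

The three sides of $012$ are distinct edges, and its only identification is that of the corners $1$ and $2$. Cutting along it therefore shows that the truncated $\Pi$ is a triangular pillow with an arc drilled out between these two corners.

Now take a minimal triangulation of $M^\bullet$, and let $u$ be the vertex with spherical link. Choose a $2$-simplex $xyz$ with $x$ at $u$ and $y$ not at $u$. Open it and insert $\Pi$, matching $0$ with $z$, $1$ with $y$, and $2,3$ with $x$. This drills an arc from the boundary sphere to $\partial M$, so we get a triangulation of $M$ with $m+2$ tetrahedra.

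Put $\varepsilon=2$ if $z$ is at $u$, and $\varepsilon=0$ otherwise. Take the following discs:
\begin{itemize}
\item in the old tetrahedra, two triangles at each corner that was at $u$;
\item in $0123$, one square separating $01$ from $23$, one triangle at each of $2$ and $3$, and $\varepsilon$ triangles at $0$;
\item in $0'1'2'3'$, one triangle at each of $1',2',3'$, and $1+\varepsilon$ triangles at $0'$.
\end{itemize}
They match up to form a normal surface. Compare it with two copies of the link of $u$. It has $2+\varepsilon$ more vertices, on the edge $0'1'$. It has $(2+\varepsilon)+(3+\varepsilon)+3+(3+\varepsilon)$ more arcs, in $013$, $023$, $123$ and $0'1'2'$ respectively. It has $7+2\varepsilon$ more discs. Its Euler characteristic is therefore $4-2=2$.

Since $M$ contains no projective plane, some component is a sphere. It is non-trivial because $\partial M$ contains no sphere. This proves Theorems~\ref{main:thm} and~\ref{exact:thm}.

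\section{Compressible boundary}\label{compressible:section}
When the discs of Lemma~\ref{mixed:lemma} are essential, we must reassemble the manifold after cutting. For this it is better to count faces than vertices.

\subsection{Counting faces}
\begin{lemma}\label{faces:lemma}
In the setting of Section~\ref{cut:subsection}, if $T$ has $e$ edges, then $F(X)\leqslant e+1$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the intersection of $\Sigma$ with the $2$-skeleton. It is a connected graph, say with $p$ vertices and $a$ arcs. Let $\Gamma$ be the graph whose vertices are the $p+e$ segments and whose edges are the $a$ rectangles. It has $F(X)$ components.

Send each segment to the sum of its endpoints on $\Sigma$, and each rectangle to the sum of its sides on $\Sigma$. This is a chain map from $\Gamma$ to $\Lambda$ over $\matZ_2$. If we order rectangles and arcs by their distance from each corner of each $2$-simplex, its matrix on $1$-chains is unitriangular. So it is injective on $1$-cycles, and $b_1(\Gamma)\leqslant b_1(\Lambda)$. Hence
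$$F(X)=p+e-a+b_1(\Gamma)\leqslant e+\big(p-a+b_1(\Lambda)\big)=e+1.\qedhere$$
\end{proof}

\subsection{Sums and handlebodies}
Two free arcs on different faces can be joined by a band. This merges the faces and preserves the number of free arcs, so it lowers the weight by one. On the manifold it attaches a $1$-handle. In particular, if $M^1$ and $M^2$ have connected boundaries and open spines of weights $w_1$ and $w_2$, then a boundary connected sum $M^1\natural M^2$ has an open spine of weight $w_1+w_2-1$.

\begin{lemma}\label{handlebody:lemma}
Every orientable handlebody has an open spine of weight $2$.
\end{lemma}
\begin{proof}
For the ball, take a disc and glue an arc of its boundary to the radius issuing from one end of that arc. This collapsible polyhedron embeds in $\mathbb{R}^3$ and has one face and one free arc.

Suppose a handlebody has an open spine $P$ with one face $f$ and one free arc. Apply Lemma~\ref{tube:lemma}. The three sheets along the boundary of the membrane are $f$, $f$, and the membrane. Remove a half-disc from $f$ along this edge. The membrane merges with $f$, so again there is one face, which is a disc, and one free arc. The regular neighbourhood is that of $P$ with its face punctured. Moving the puncture next to the free arc of $P$ shows that we have added a $1$-handle.
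\end{proof}

So summing with a handlebody raises the weight by at most one.

\subsection{Reassembling the manifold}
If $M$ satisfies (C), let $M_b$ be $M$ with $b-1$ orientable $1$-handles attached. It is well defined because $\partial M$ is connected.

\begin{prop}\label{rebuild:prop}
Let $M$ satisfy \emph{(C)}, and let $Y\subset M$ be simple and admissible with $b$ balls. Then either $M$ is a handlebody, possibly a ball, or $M_b$ has an open spine of weight at most $\mu(Y)$.
\end{prop}
\begin{proof}
We use induction on $\kappa(Y)$, over all manifolds satisfying (C). Assume that $M$ is not a handlebody. In particular $Y$ is not a sphere.

Suppose Lemma~\ref{inner:lemma} applies, giving $Y'$. If $b(Y')=b$ we are done by induction. If $b(Y')<b$, then $\mu(Y')<\mu(Y)$, and this pays for the sum with a handlebody that restores the missing handles.

Suppose Lemma~\ref{mixed:lemma} applies. The components of the cut manifold satisfy (C), and the total value of $\mu$ is unchanged. If the disc is non-separating, we get a manifold $N$ with $b+1$ balls. Then $N_{b+1}=M_b$, and we are done by induction.

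If the disc is separating, we get $M^1$ and $M^2$, with $b_1$ and $b_2$ balls, and $M_b=M^1_{b_1}\natural M^2_{b_2}$. Their polyhedra satisfy $\mu_1+\mu_2=\mu(Y)$, and $\mu_i\geqslant1$ by Lemma~\ref{sub:lemma}(3). If neither $M^i$ is a handlebody, we obtain weight at most $\mu_1+\mu_2-1$. If one of them is, say $M^2$, we obtain weight at most $\mu_1+1\leqslant\mu(Y)$.

We may now assume that all faces are discs and that none separates two different balls. As in Proposition~\ref{special:prop}, $Y$ is special, since otherwise $\pi_1(M)$ is finite and $M$ is a ball. The image of $\pi_1(\partial M)$ in $\pi_1(M)$ is not cyclic. Indeed, if it were, $\partial M$ would be a sphere or a compressible torus, and $M$ would be a ball or a solid torus.

Let $u_1,\ldots,u_b$ be the balls. By Lemma~\ref{corner:lemma} we can choose a corner window for $u_1$, in a face $f_1$, whose arrows have distinct sources. For each $j\geqslant2$ choose a mixed face $f_j$ of $u_j$. It gives one vertex in the link of $u_j$, and this vertex has a neighbour other than itself. So we can choose a window in $f_j$ whose arrow has source different from $f_j$.

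Open all these windows. There are $b+1$ arrows with distinct sources, so we get an open spine of $M$ with $F(Y)-b-1$ faces and $b$ free arcs. For $j\geqslant2$ the face $f_j$ is not a source, and only the arrow of $u_j$ can point to it. Hence $f_1,\ldots,f_b$ lie in distinct faces of this spine. Joining their free arcs by $b-1$ bands gives an open spine of $M_b$ of weight
$$(F(Y)-b-1)+b-(b-1)=\mu(Y).\qedhere$$
\end{proof}

\subsection{Proof of Theorem~\ref{compressible:thm}}
Suppose that a minimal triangulation $T$, with $e$ edges, contains a $k$-normal sphere $\Sigma=\partial B$. Let $Y\subset X'$ be given by Lemma~\ref{sub:lemma}(1). By Lemma~\ref{faces:lemma},
\begin{equation}\label{chain:eq}
F(Y)\leqslant F(X')\leqslant e+1-F(X_B)\leqslant e.
\end{equation}
If $M$ is not a handlebody, Proposition~\ref{rebuild:prop} and Lemma~\ref{tube:lemma} give a special spine of $M$ with at most $e-1$ faces. This contradicts minimality.

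So $M$ is a handlebody, and $e\leqslant2$ by Lemmas~\ref{handlebody:lemma} and~\ref{tube:lemma}. Since $M$ is not a ball, $Y$ is not a surface, and $F(Y)\geqslant2$. Thus equality holds throughout~\eqref{chain:eq}. That is, $e=2$, the polyhedron $X'$ has two faces and no free arc, and $X_B$ has one face.

By Lemma~\ref{ikeda:lemma} and~\eqref{chi:eq}, a simple spine of the ball has at least two faces. So $X_B$ has a free arc. Hence some tetrahedron $\Delta$ contains long discs, and both of its dumbbell pieces lie in $B$. Outside $B$, the tetrahedron $\Delta$ then has a product piece between two long discs, and product pieces at its corners. The two faces of $X'$ are therefore an inner face $R$ and a mixed face $A$, and both pass through product pieces.

The frontier of the collar is a closed surface, since no face has the collar on both sides. So $\pi_1(M)$ is generated by a loop that runs through the ball and crosses $R$ once. Thus $M$ is a solid torus, and $T$ has $e=2$ tetrahedra.

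The second tetrahedron has a hexagon inside $B$, because it is glued to $\Delta$. It also has one outside $B$, because $X'$ is not a surface. Hence it contains squares and has one non-product piece on each side of $\Sigma$. The two hexagons outside $B$ must be glued to each other, so the singular set of $X'$ is a single circle. The sheets along this circle are $A$, $A$, $R$. Their monodromy fixes $R$, so it is trivial by orientability.

The sheet dual to the segment common to these two hexagons therefore closes up to a face that passes through no product piece. This face is neither $A$ nor $R$, a contradiction. Theorem~\ref{compressible:thm} follows.

\end{document}
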